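# The exact dimension exponent for single-vector approximation of Chamfer similarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many dimensions single vectors need in order to approximate, within additive error $\varepsilon$, the Chamfer similarities between sets of at most $m$ unit vectors. For every fixed $\varepsilon\in(0,1/2)$, the worst case over polynomial-size datasets is $m^{1/(4\varepsilon^2)+o(1)}$. The best previous bounds were $m^{\Omega_\delta(1/\varepsilon^{2-2\delta})}$ and $m^{O(1/\varepsilon^2)}$. We also prove the lower bound $m^{\Omega(1/\varepsilon^2)}$ as soon as $m$ is slightly more than quasi-polynomial in $1/\varepsilon$.

## 1. Introduction

An *$m$-dataset* consists of finitely many queries and documents, each a nonempty set of at most $m$ unit vectors in $\mathbb R^d$. Its *size* is the larger of the number of queries and the number of documents. Its *score matrix* is
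$$M(X,Y)=\operatorname{Chamfer}(X,Y)=\frac1{|X|}\sum_{x\in X}\max_{y\in Y}\langle x,y\rangle .$$
Let $\operatorname{rk}_\varepsilon(M)$ be the least rank of a matrix entrywise within $\varepsilon$ of $M$. This is the least dimension of a single-vector embedding, possibly data-dependent, that approximates every score within $\varepsilon$.

### Previous results

- MUVERA, by Dhulipala, Hadian, Jayaram, Lee and Mirrokni [1], gives $\operatorname{rk}_\varepsilon(M)\le m^{O(1/\varepsilon^2)}$ when $d$, $1/\varepsilon$ and the logarithm of the size are polynomial in $m$.
- Jayaram [2] proved the lower bound $(\varepsilon^2m)^{\Omega(1/\varepsilon)}$ and asked for the correct dependence on $\varepsilon$.
- Jayaram, Lin, Mirrokni and Woodruff [3] proved the best previous lower bound. For each fixed $\delta\in(0,1)$, small $\varepsilon$ and $m\ge(1/\varepsilon)^{A_\delta}$, it is $m^{c_\delta/\varepsilon^{2-2\delta}}$. Their datasets have size at most $2^{\operatorname{poly}(m)}$.

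Preserving rankings rather than scores is a different problem, studied in [4].

### New results

The first theorem determines the exponent, including its constant.

**Theorem 1.** Fix $\varepsilon\in(0,1/2)$ and $\kappa>0$. There is a constant $C$ such that the following hold for all sufficiently large $m$.

**(a)** Some $m$-dataset with singleton queries, size at most $m^C$ and $d\le C\log m$ has
$$\operatorname{rk}_\varepsilon(M)\ge m^{1/(4\varepsilon^2)-\kappa}.$$

**(b)** Every $m$-dataset of size $S$, in any dimension, has
$$\operatorname{rk}_\varepsilon(M)\le m^{1/(4\varepsilon^2)+\kappa}\log(2S).$$

The threshold on $m$ in part (a) is very large. The second theorem gives up the sharp constant in exchange for an explicit range.

**Theorem 2.** There are absolute constants $c,C,\varepsilon_0>0$ with the following property. Let $0<\varepsilon\le\varepsilon_0$, let $L\ge1$ be an integer, and suppose $\log m\ge(2L)^{CL}\log(1/\varepsilon)$. Then some $m$-dataset with singleton queries, size at most $2^m$ and $d\le m$ has
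$$\operatorname{rk}_\varepsilon(M)\ge m^{c\,\varepsilon^{-2+2(3/4)^L}}.$$

Constant $L$ recovers the theorem of [3], with $c$ independent of $\delta$. Taking $L=\lceil\log_{4/3}\log(1/\varepsilon)\rceil$ gives the optimal order $m^{\Omega(1/\varepsilon^2)}$ whenever
$$\log m\ge(\log(1/\varepsilon))^{C'\log\log\log(1/\varepsilon)},$$
for an absolute constant $C'$. We do not settle whether the order $1/\varepsilon^2$ is already attained at $m=\operatorname{poly}(1/\varepsilon)$.

### Method and credits

We first construct a short, low-rate code whose codewords, concatenated and shuffled, look uniform to bounded polynomials of linear degree. A codeword is a certificate that a uniform string is far from satisfying. This gives Theorem 2.

For Theorem 1(a), we turn this distribution into a pseudorandom generator against low-rank matrices. It has small stretch, but fools bounded matrices whose log-rank is almost its seed length. Composing many such generators removes every constant-factor loss.

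Several ideas come from earlier work.

- The passage from degree to rank is Sherstov's pattern matrix method [5], and the geometric encoding follows [2, 3].
- Symmetrization followed by a Markov inequality is the method of [6, 7].
- Recursive amplification of degree bounds is inspired by Bun and Thaler [8] and Sherstov [9].
- Spreading shares along a sampler is in the spirit of Alon, Edmonds and Luby [10].
- Generators are composed by the standard hybrid argument.
- The upper bound uses exponential Gaussian features, as in [11].

## 2. Preliminaries

Logarithms are to base 2 unless written $\ln$. For functions, columns and matrices, $\|\cdot\|$ is the largest absolute value. Expectations are uniform unless a distribution is specified. Degree bounds need not be integers.

Let $\Sigma$ be finite. Every $p:\Sigma^N\to\mathbb R$ has a unique Hoeffding decomposition $p=\sum_{I\subseteq[N]}p_I$. Here $p_I$ depends only on the coordinates in $I$ and has mean zero in each of them. We say $p$ has *degree at most $D$* if $p_I=0$ for $|I|>D$. Equivalently, $p$ is a sum of functions of at most $D$ coordinates. We call $p$ *symmetric* if it is invariant under permuting coordinates.

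Let $\gamma_2(B)$ be the minimum of $\max_r\|X_r\|_2\cdot\max_b\|Y_b\|_2$ over factorizations $B(r,b)=\langle X_r,Y_b\rangle$. Selecting or repeating rows and columns does not increase $\gamma_2$. A standard consequence of John's theorem [12] is
$$\gamma_2(B)^2\le\|B\|^2\operatorname{rank}(B).\tag{1}$$

V. Markov's inequality [13] implies that a real polynomial of degree at most $D$, bounded by 1 on $[-1,1]$, has $u$-th derivative bounded there by $D^{2u}/(2u-1)!!$. After rescaling, if $\deg g\le D$ and $|g|\le1$ on $[0,1]$, then for $u\ge1$
$$\big|[t^u]\,g(t)\big|\le\frac{(2D)^{2u}}{(2u)!}\le\Big(\frac{eD}{u}\Big)^{2u}.\tag{2}$$

## 3. Shuffled codewords fool bounded polynomials

**Lemma 3.** If $p:\Sigma^N\to\mathbb R$ is symmetric of degree at most $D$, and $|I|=u\ge1$, then
$$\|p_I\|\le\|p\|\Big(\frac{41D^2}{Nu}\Big)^u.$$

*Proof.* Assume $\|p\|=1$. By symmetry, $p_I(x)=\phi_u(x_I)$ for a single symmetric function $\phi_u$. Extend $\phi_u$ multilinearly to measures on $\Sigma$.

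Let $U$ be the uniform measure and $\nu$ any probability measure. If the coordinates are independent with law $(1-t)U+t\nu$, the expectation of $p$ is
$$\sum_{j\le D}\binom Nj t^j\,\phi_j(\nu,\dots,\nu).$$
This is bounded by 1 for $t\in[0,1]$. By (2),
$$|\phi_u(\nu,\dots,\nu)|\le(eD/u)^{2u}(u/N)^u.$$

Given $x_1,\dots,x_u$ and $A\subseteq[u]$, let $\nu_A$ be the sum of the point masses at $x_i$ for $i\in A$. Its total mass is at most $u$. The polarization identity states that
$$u!\,\phi_u(x_1,\dots,x_u)=\sum_{A\subseteq[u]}(-1)^{u-|A|}\phi_u(\nu_A,\dots,\nu_A).$$
Passing to pointwise values therefore costs a factor at most $2^uu^u/u!\le(2e)^u$. Finally, $2e^3<41$. ∎

For a finite vector space $\Sigma$ over $\mathbb F_2$, define the surjective linear map
$$\partial:\Sigma^k\to\Sigma^{k-1},\qquad \partial(x)=(x_2+x_1,\dots,x_k+x_1).$$
In a uniformly random preimage of any point, each individual coordinate is uniform.

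**Lemma 4.** Let $p:\Sigma^N\to\mathbb R$ be symmetric of degree at most $D=\theta N$, and let $x$ be uniform.

**(a)** Suppose $N=kn$ with $k\ge224$. Apply $\partial$ to each of the $n$ consecutive groups of $k$ coordinates of $x$, obtaining $z\in(\Sigma^{k-1})^n$. Put $q(z)=\mathbb E[p(x)\mid z]$ and $D'=k^2\theta^{4/3}n$. Then there is a symmetric $q'$ of degree at most $D'$, over the alphabet $\Sigma^{k-1}$, with
$$\|q-q'\|\le2\|p\|\,(112/k)^{\max(1,D')}.$$

**(b)** If $P\le N$ and $D'\ge15D\sqrt{P/N}$, then $\mathbb E[p\mid x_1,\dots,x_P]$ is uniformly within $2^{1-D'}\|p\|$ of a function of degree at most $D'$.

*Proof.* Assume $\|p\|=1$.

(a) If $D'\ge n$, take $q'=q$. Otherwise $\theta<k^{-3/2}$, so $D<n$. Set
$$q'=\sum_{|I|\le D'}\mathbb E[p_I\mid z].$$
The groups are independent given $z$, so $q'$ has degree at most $D'$. It is symmetric because $p$ is.

If $I$ meets some group in exactly one coordinate, then $\mathbb E[p_I\mid z]=0$. We count the remaining sets of size $u$, for $1\le u\le n$. With $t=\sqrt{u/n}/k$, their number is at most
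$$t^{-u}\big((1+t)^k-kt\big)^n\le t^{-u}(1+k^2t^2)^n\le\big(ek\sqrt{n/u}\big)^u.$$
By Lemma 3, their total contribution is at most $\big(112\,k^2\theta^2(n/u)^{3/2}\big)^u$. For $u>D'$ this is at most $(112/k)^u$. Sum the geometric series.

(b) The conditional expectation is $\sum_{I\subseteq[P]}p_I$. The sets of size $u>D'$ contribute at most
$$\binom Pu\Big(\frac{41D^2}{Nu}\Big)^u\le\Big(\frac{112PD^2}{Nu^2}\Big)^u\le2^{-u}.$$
Sum over $u>D'$. ∎

**The code.** Fix $L,h\ge1$. Put
$$k_i=10^5i^2,\qquad w=k_1\cdots k_L,\qquad \Sigma=\Sigma_0=\mathbb F_2^h,\qquad \Sigma_i=\Sigma_{i-1}^{k_i-1}.$$
Starting from $\Sigma^w$, apply $\partial$ to consecutive groups of $k_1$ symbols, then to groups of $k_2$ of the resulting symbols, and so on. This defines a linear surjection $\Sigma^w\to\Sigma_L$. Let $V$ be its kernel. Then
$$\log|V|=wh\Big(1-\prod_{i\le L}(1-1/k_i)\Big)\le wh/10.\tag{3}$$
Let $\mu$ be the distribution on $\Sigma^{nw}$ obtained by drawing a uniform element of $V^n$ and permuting its $nw$ coordinates uniformly at random.

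**Proposition 5.** There are an absolute constant $c_0\in(0,1)$ and numbers $\delta_L\le1/50$, with $\delta_L\to0$, such that the following holds for all $n,L,h\ge1$. Every $p:\Sigma^{nw}\to\mathbb R$ of degree at most $c_0\,w\,n^{1-(3/4)^L}$ satisfies
$$|\mathbb E_\mu p-\mathbb Ep|\le\delta_L\|p\|.$$

*Proof.* Assume $\|p\|\le1$. Let $p^{(0)}$ be the average of $p$ over coordinate permutations. We must compare the means of $p^{(0)}$ on $V^n$ and on $\Sigma^{nw}$.

Define
$$c_0=\tfrac12\prod_{j\ge1}k_j^{-2(3/4)^j}>0,\qquad c_i=k_i^2c_{i-1}^{4/3}.$$
Then $c_i^{(3/4)^i}=c_0\prod_{j\le i}k_j^{2(3/4)^j}<1$, so every $c_i<1$. For $0\le i\le L$, put
$$n_i=nk_{i+1}\cdots k_L,\qquad \theta_i=c_i\,n^{-(3/4)^{L-i}}.$$
These satisfy $\theta_i=k_i^2\theta_{i-1}^{4/3}$ and $\theta_in_i\ge c_ik_{i+1}\cdots k_L$. Also $\deg p^{(0)}\le\theta_0n_0$.

Apply Lemma 4(a) successively. We obtain symmetric functions $p^{(i)}$ on $\Sigma_i^{n_i}$ of degree at most $\theta_in_i$. Each is within $e_i\|p^{(i-1)}\|$ of the fibre average of $p^{(i-1)}$, where
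$$e_i=2(112/k_i)^{\max(1,\;c_ik_{i+1}\cdots k_L)}\le224/k_i.$$
Since $\sum_i e_i<1/200$, all these functions have norm at most 2. Since $\theta_Ln_L=c_L<1$, the function $p^{(L)}$ is constant.

Start from a uniform element of either $V^n$ or $\Sigma^{nw}$, and apply the successive maps $\partial$. In both cases the string at level $i-1$ is uniform on its fibre, given the string at level $i$. Step $i$ therefore changes the difference of the two means by at most $4e_i$.

Take $\delta_L=4\sum_{i\le L}e_i$, which depends only on $L$. For each fixed $i$, we have $e_i\to0$ as $L\to\infty$. Dominated convergence gives $\delta_L\to0$. ∎

## 4. From polynomials to score matrices

### 4.1 Lifting

We use the following form of the pattern matrix method. Let $\Gamma=\mathbb F_2^g$. Rows are pairs $(a,z)\in[Q]^N\times\Gamma^N$. Columns are tuples $b=(b_1,\dots,b_N)$ of functions $b_v:[Q]\to\Gamma$. Write $b(a)=(b_v(a_v))_{v\le N}$.

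**Lemma 6.** For a real matrix $B$ with these rows and columns, define
$$f_B(x)=\mathbb E_{a,b}\,B\big((a,x+b(a)),b\big),\qquad x\in\Gamma^N.$$
Then $\|f_B\|\le\|B\|$, and $\mathbb Ef_B$ is the mean entry of $B$. For every $D\ge0$, the function $f_B$ is uniformly within $\gamma_2(B)Q^{-D/2}$ of a function of degree at most $D$.

*Proof.* The first two claims are immediate. Take an optimal factorization $B((a,z),b)=\langle X(a,z),Y(b)\rangle$.

Let $\chi=\prod_v\chi_v$ be a character of $\Gamma^N$, and let $I(\chi)$ be the set of $v$ with $\chi_v$ nontrivial. For $I=I(\chi)$ and $\alpha\in[Q]^I$, put
$$\phi_{\chi,\alpha}(a,z)=Q^{|I|/2}\,\mathbf 1[a_I=\alpha]\,\chi(z),\qquad \psi_{\chi,\alpha}(b)=\prod_{v\in I}\chi_v(b_v(\alpha_v)).$$
As $(\chi,\alpha)$ varies, both families are orthonormal. Substituting $z=x+b(a)$ gives
$$\widehat{f_B}(\chi)=Q^{-|I|/2}\sum_\alpha\big\langle\mathbb E[X\phi_{\chi,\alpha}],\ \mathbb E[Y\psi_{\chi,\alpha}]\big\rangle.$$
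By the Cauchy–Schwarz and Bessel inequalities,
$$\sum_{|I(\chi)|>D}|\widehat{f_B}(\chi)|\le Q^{-D/2}\gamma_2(B).$$
Delete these Fourier terms. ∎

### 4.2 Patterns as unit vectors

Let $\mathcal A$ be a finite alphabet. A *pattern of width $w$* is a pair $(I,y)$ with $I\subseteq[N]$, $|I|=w$ and $y\in\mathcal A^I$. For a string $r\in\mathcal A^N$ and a nonempty list $\mathcal L$ of such patterns, put
$$\operatorname{agr}(r,\mathcal L)=\max_{(I,y)\in\mathcal L}\frac{|\{v\in I:r_v=y_v\}|}{w}.$$

In dimension $N|\mathcal A|$, represent $r$ and $(I,y)$ by the unit vectors
$$N^{-1/2}\sum_{v\le N}e_{v,r_v}\qquad\text{and}\qquad w^{-1/2}\sum_{v\in I}e_{v,y_v}.$$
Then $r$ is a singleton query, $\mathcal L$ is a document, and their score is
$$\sqrt{w/N}\;\operatorname{agr}(r,\mathcal L).\tag{4}$$
For uniform $r$ and any $\zeta>0$, a union bound over patterns and agreement sets gives
$$\mathbb E\operatorname{agr}(r,\mathcal L)\le\zeta+|\mathcal L|\,2^w\,|\mathcal A|^{-\zeta w}.\tag{5}$$

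### 4.3 Proof of Theorem 2

Use the code of Section 3, with
$$n=\lfloor1/(16\varepsilon^2)\rfloor,\qquad N=nw,\qquad h=\lceil10\log(4N)\rceil,\qquad Q=\lceil m^{1/(2w)}\rceil.$$
Let $\mathcal L_0$ consist of all patterns obtained by placing a word of $V$ on an ordered tuple of $w$ distinct positions. Put $F(x)=\operatorname{agr}(x,\mathcal L_0)$ for $x\in\Sigma^N$.

Clearly $\mathbb E_\mu F=1$. By (3), $|\mathcal L_0|\le N^w2^{wh/10}$. So (5), with $\zeta=1/5$, gives
$$\mathbb EF\le\tfrac15+(2N2^{-h/10})^w\le\tfrac14.$$

The queries are all strings $(a,z)$ of length $N$ over $\mathcal A=[Q]\times\Sigma$. For each column $b$ of Section 4.1, with $\Gamma=\Sigma$, define the document
$$\mathcal L_b=\Big\{\big(I,\,(a'_v,\ y_v+b_v(a'_v))_{v\in I}\big):\ (I,y)\in\mathcal L_0,\ a'\in[Q]^I\Big\}.$$
The choice $a'=a_I$ maximizes agreement with $(a,z)$. By (4),
$$M((a,z),b)=F(z+b(a))/\sqrt n.$$

The ambient dimension is $d=NQ2^h$. Each document has at most $d^w$ vectors, and the dataset has size at most $2^d$. Moreover,
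$$2w\log(2N2^h)\le(2L)^{CL}\log(1/\varepsilon)\le\log m$$
for a suitable absolute $C$. Hence $d^w\le m$, and all the size requirements hold.

Let $\|A-M\|\le\varepsilon$ and put $B=\sqrt n\,A$. Then $\|B\|\le5/4$ and $\|f_B-F\|\le1/4$. Consequently
$$\mathbb E_\mu f_B-\mathbb Ef_B\ge1/4.$$
Set $D=c_0wn^{1-(3/4)^L}$. If $\gamma_2(B)Q^{-D/2}\le1/10$, then Lemma 6 and Proposition 5 bound this difference by $0.2+1.35/50<1/4$, a contradiction. By (1),
$$\operatorname{rank}(A)\ge\frac{Q^D}{200}\ge\frac1{200}\,m^{(c_0/2)\,n^{1-(3/4)^L}}.$$
For small $\varepsilon_0$ we have $n\ge1/(32\varepsilon^2)$, and $n^{1-(3/4)^L}\ge n^{1/4}$ is large enough to absorb the factor 200. ∎

## 5. Local generators

A *local generator* has $n$ seeds of equal bit length and $N$ output blocks of equal bit length, where $n$ divides $N$. It consists of a finitely supported random variable $\omega$, called the *advice*, and for each value of $\omega$:

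- a partition of $[N]$ into parts $U_1,\dots,U_n$ of size $N/n$;
- a map $G_\omega$ from seeds to outputs, in which the blocks in $U_j$ depend only on seed $j$.

Its output distribution is that of $G_\omega(s)$, where the seeds $s$ are uniform and independent of $\omega$. Its *stretch* is the total output length minus the total seed length. We write $\operatorname{Ent}$ for Shannon entropy in bits.

In the next lemma, it is essential that $\ell$ does not depend on $n$ or $\delta$.

**Lemma 7.** For each $\xi\in(0,1)$ there is an integer $\ell\ge1/\xi$ with the following property. For all $n\ge1$ and $\delta\in(0,1)$, there is a multiple $P$ of $n$ such that, for all sufficiently large even $h$, some local generator satisfies:

1. It has $n$ seeds and $N=\ell^4P$ blocks of $\ell^7h$ bits each.
2. Its stretch is $Ph/2$, and $\operatorname{Ent}(\omega)\le\xi Ph/2$.
3. Its output $y$ satisfies $|\mathbb E\,p(y)-\mathbb Ep|\le\delta\|p\|$ for every $p$ of degree at most $(1-\xi)N$ in the blocks.

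*Proof.* Choose $\ell$ so that
$$2e\ell^6(1-\xi)^\ell<1,\qquad 15/\ell\le c_0/2,\qquad 6/\ell\le\xi.$$
Use the code $V\subseteq\Sigma^w$ with $\Sigma=\mathbb F_2^h$, and put $P=nw$. Choose its depth $L$ so large that
$$n^{-(3/4)^L}\ge\tfrac12,\qquad 2\delta_L+4\cdot2^{-c_0P/2}\le\delta.\tag{6}$$

*The distribution.* Divide each block into $\ell^7$ *slots*, each holding an element of $\Sigma$. Partition all the slots into $E=\ell^6N=\ell^{10}P$ *edges* of $\ell$ slots each. We require that no set of at most $(1-\xi)N$ blocks contains $N$ whole edges. Such a partition exists, because a random one fails with probability at most
$$2^N\binom EN(1-\xi)^{\ell N}\le\big(2e\ell^6(1-\xi)^\ell\big)^N<1.$$

For an assignment $y$ to the slots, let $x(y)\in\Sigma^E$ list the sums over the edges. Draw a uniform injection $\iota:[P]\to[E]$. Then draw $y$ uniformly subject to
$$\big(x(y)_{\iota(1)},\dots,x(y)_{\iota(P)}\big)\in V^n.\tag{7}$$

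*Pseudorandomness.* Let $\|p\|\le1$ and $\deg p\le(1-\xi)N$. Let $p'(x)$ be the average of $p$ over the assignments with edge sums $x$. Given these sums, the edges are independent, and any proper subset of an edge's slots is uniform. So the average of a function of a set of blocks depends only on the sums of edges wholly inside that set. Hence $\deg p'\le N$.

Symmetrize $p'$ and average out its last $E-P$ coordinates. This gives a symmetric $q:\Sigma^P\to[-1,1]$ with
$$\mathbb E_\mu q=\mathbb E\,p(y),\qquad \mathbb Eq=\mathbb Ep.$$
We have $15N\sqrt{P/E}=15P/\ell\le c_0P/2$. By Lemma 4(b), $q$ is within $2^{1-c_0P/2}$ of a function of degree at most $c_0P/2$. That function has norm at most 2. Proposition 5 and (6) now give property 3.

*Locality.* We show that this distribution is the output of a local generator. Call the edges in the image of $\iota$ *planted*. Each of the $n$ codewords in (7) has $w$ planted edges. A planted edge is *bad* if it shares a block with another planted edge, and *good* otherwise.

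Let $Z_j$ count the bad edges of codeword $j$, and let $Z=\sum_jZ_j$. An edge shares a block with at most $\ell^8$ others. Given that it is planted, each other edge is planted with probability at most $P/E=\ell^{-10}$. Thus $\mathbb EZ\le P/\ell^2$.

The good edges of codeword $j$ meet at most $\ell w$ blocks, and these sets of blocks are disjoint for different $j$. Extend them, in a way determined by $\iota$, to a partition $U_1,\dots,U_n$ into parts of size $\ell^4w$.

Reveal $\iota$ and the contents of all slots of bad edges. Every unrevealed slot in the $j$-th codeword constraint of (7) lies in $U_j$. So the restrictions $y_{U_j}$ are conditionally independent, and each is uniform on an affine space $W_j$ over $\mathbb F_2$.

The sums of the $w-Z_j$ good edges of codeword $j$ define a linear surjection from all assignments on $U_j$ onto $\Sigma^{w-Z_j}$. On $W_j$, this map takes at most $|V|\le2^{wh/2}$ values. Therefore
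$$\dim W_j\le\sigma+Z_jh,\qquad\text{where }\sigma=(\ell^{11}-\tfrac12)wh.$$

Fix affine coordinates on each $W_j$, and also reveal any coordinates beyond the first $\sigma$. Let $\omega$ be everything revealed. Given $\omega$, the $y_{U_j}$ are independent and uniform on affine spaces of dimension at most $\sigma$. Each can therefore be generated from its own uniform $\sigma$-bit seed.

The stretch is $\ell^{11}Ph-n\sigma=Ph/2$. For large $h$,
$$\operatorname{Ent}(\omega)\le P\log E+(\ell+1)h\,\mathbb EZ\le3Ph/\ell\le\xi Ph/2.\qquad∎$$

Lifting turns this into a generator against matrices.

**Lemma 8.** For each $\xi\in(0,1/3)$ there is a rational $\beta\in(0,1/2]$ with the following property. For all $n\ge1$ and $\delta\in(0,1)$, there are integers $N,J$ such that, for every sufficiently large multiple $H$ of $J$, there is a finite family of local generators $(G_{b,\omega})_{b\in\mathcal B}$ with a common advice variable $\omega$, satisfying:

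1. Each has $n$ seeds of total length $(1-\beta)H$ and $N$ blocks of total length $H$.
2. $\operatorname{Ent}(\omega)\le\xi\beta H$.
3. Every matrix $B$ on $\{0,1\}^H\times\mathcal B$ with $\|B\|\le2$ and $\gamma_2(B)^2\le2^{(1-3\xi)H}$ satisfies
$$\big|\mathbb E\,B(G_{b,\omega}(s),b)-\mathbb E\,B(r,b)\big|\le\delta.$$

Here $b,s,r$ are uniform, and $b,s,r,\omega$ are independent.

*Proof.* Apply Lemma 7 with error $\delta/6$. Put
$$g=\ell^7h,\qquad Q=2^{(\ell-1)g},\qquad H=N\ell g=\ell^{12}Ph,\qquad \beta=\frac1{2\ell^{12}},\qquad J=2\ell^{12}P.$$
Let $\mathcal B$ be the column set of Section 4.1.

Append $N/n$ elements of $[Q]$ to each seed. Use those in seed $j$ as the values $a_v$ for $v\in U_j$. If the original generator outputs $y$, the new one outputs the blocks $(a_v,\ y_v+b_v(a_v))$. It is local, and its stretch is still $Ph/2=\beta H$. This proves properties 1 and 2.

The string $a$ is uniform and independent of $(y,b)$. So the two expectations in property 3 are $\mathbb E f_B(y)$ and $\mathbb Ef_B$. Since $Q^{(1-\xi)N}\ge2^{(1-2\xi)H}$, Lemma 6 approximates $f_B$ within $2^{-\xi H/2}$ by a function of degree at most $(1-\xi)N$. That function has norm at most 3. The difference is thus at most $\delta/2+2^{1-\xi H/2}$, which is at most $\delta$ for large $H$. ∎

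## 6. The sharp lower bound: proof of Theorem 1(a)

**Parameters.** Choose a rational $\eta\in(4\varepsilon^2,1)$ close to $4\varepsilon^2$, and then a small $\zeta>0$, so that
$$\frac{1-\zeta}{\eta+\zeta}>\frac1{4\varepsilon^2}-\kappa,\qquad \varepsilon':=\sqrt\eta\,\big(\tfrac12-3\zeta\big)>\varepsilon.\tag{8}$$
Put $\rho=\zeta\eta/4$ and $\xi=\zeta^2\rho/2$, and take $\beta$ from Lemma 8. Let $T$ be least with $(1-\beta)^T\le\rho$. Then $(1-\beta)^T\ge\rho/2$.

Choose $n_0\ge1$ with $\eta n_0$ an integer. For $t=1,\dots,T$, apply Lemma 8 with $n=n_{t-1}$ and $\delta=\zeta/T$. Let $n_t$ be the resulting number of blocks, and put $N=n_T$. All these numbers depend only on $\varepsilon$ and $\kappa$.

Write $H_t=(1-\beta)^{-t}H_0$. Because $\beta$ is rational, there is a constant $J_*$ such that, whenever $H_0$ is a large multiple of $J_*$, the $t$-th application of Lemma 8 allows $H=H_t$ for every $t$. Let $H_0$ be the largest multiple of $J_*$ with $2^{(\eta+\zeta)H_0}\le m$. Then
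$$H_0=\frac{\log m}{\eta+\zeta}-O(1),\qquad \frac{H_0}\rho\le H_T\le\frac{2H_0}\rho.$$

**Composition.** We have generators $G^t_{b_t,\omega_t}:\{0,1\}^{H_{t-1}}\to\{0,1\}^{H_t}$. Use the blocks of each as the seeds of the next. Let $b=(b_t)_t$ and $\omega=(\omega_t)_t$ have independent components. The composition
$$G_{b,\omega}=G^T\circ\dots\circ G^1$$
is a local generator with $n_0$ seeds and $N$ blocks. Its advice satisfies
$$\operatorname{Ent}(\omega)\le\xi\sum_{t=1}^T\beta H_t=\xi(H_T-H_0)\le\zeta^2H_0.$$

Let $\mathcal W$ be the set of advice values with probability at least $2^{-\zeta H_0}$. Then $|\mathcal W|\le2^{\zeta H_0}$. Markov's inequality, applied to $\log(1/\Pr[\omega])$, gives $\Pr[\omega\in\mathcal W]\ge1-\zeta$.

**The dataset.** Use Section 4.2 with alphabet $\mathcal A=\{0,1\}^{H_T/N}$ and width $\eta N$. The queries are all $r\in\mathcal A^N$.

Given $b$ and $\omega$, the first $\eta n_0$ seeds determine the $\eta N$ output blocks in their parts. Let $\mathcal L_b$ list the resulting patterns, over all $\omega\in\mathcal W$ and all values of those seeds. Then
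$$|\mathcal L_b|\le2^{(\eta+\zeta)H_0}\le m.$$
By (4), the score matrix is $M=\sqrt\eta\,F$, where $F(r,b)=\operatorname{agr}(r,\mathcal L_b)$.

By construction,
$$\mathbb E\,F(G_{b,\omega}(s),b)\ge1-\zeta.$$
Since $\zeta\eta H_T\ge4H_0$, inequality (5) gives, for large $m$,
$$\mathbb E\,F(r,b)\le\zeta+2^{2H_0+N-4H_0}\le2\zeta.$$

**Every approximation has large $\gamma_2$.** Let $\|A-M\|\le\varepsilon'$ and put $B=A/\sqrt\eta$. Then $\|B-F\|\le\frac12-3\zeta$. In particular $\|B\|\le2$, and
$$\mathbb E\,B(G_{b,\omega}(s),b)-\mathbb E\,B(r,b)\ge3\zeta.\tag{9}$$

Suppose $\gamma_2(B)^2\le2^{(1-\zeta)H_0}$. For $0\le t\le T$, with $s_t$ uniform in $\{0,1\}^{H_t}$, define
$$\pi_t=\mathbb E\,B\big(G^T\circ\dots\circ G^{t+1}(s_t),\,b\big).$$
The left side of (9) is $\pi_0-\pi_T$.

To compare $\pi_{t-1}$ with $\pi_t$, fix $(b_i,\omega_i)$ for all $i\ne t$. The matrix
$$B'(r',b_t)=B\big(G^T\circ\dots\circ G^{t+1}(r'),\,b\big)$$
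is obtained by selecting and repeating rows and columns of $B$. Hence $\|B'\|\le2$ and
$$\gamma_2(B')^2\le2^{(1-\zeta)H_0}\le2^{(1-3\xi)H_t}.$$
Lemma 8, averaged over the fixed variables, gives $|\pi_{t-1}-\pi_t|\le\zeta/T$. Summing over $t$ contradicts (9).

Thus every $A$ within $\varepsilon'$ of $M$ satisfies
$$\gamma_2(A)^2>\Lambda:=\eta\,2^{(1-\zeta)H_0}=\Omega\big(m^{(1-\zeta)/(\eta+\zeta)}\big).\tag{10}$$

**Polynomially many documents suffice.** There are $R=2^{H_T}=m^{O(1)}$ queries. For a column $M_b$, let $\mathcal K_b$ be the set of symmetric $R\times R$ matrices $K$ such that

- every diagonal entry of $K$ is at most $\Lambda$, and
- $K\succeq vv^\top$ for some $v$ with $\|v-M_b\|\le\varepsilon'$.

This set is convex, because $K\succeq vv^\top$ is equivalent to $\begin{pmatrix}K&v\\v^\top&1\end{pmatrix}\succeq0$.

Now $XX^\top\succeq vv^\top$ holds exactly when $v=Xy$ for some $y$ with $\|y\|_2\le1$. So a set of columns has an $\varepsilon'$-approximation with $\gamma_2^2\le\Lambda$ exactly when its sets $\mathcal K_b$ have a common point.

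By (10), the whole finite family has no common point. By Helly's theorem, some subfamily of at most $R^2+1$ sets has none. Keep only those documents. Then (10) still holds.

**Reducing the ambient dimension.** The dataset now contains $m^{O(1)}$ vectors in total. By the Johnson–Lindenstrauss lemma [14] and renormalization, they can be replaced by unit vectors in dimension $O(\log m)$, changing each inner product by at most $\varepsilon'-\varepsilon$. Each score changes by at most the same amount.

Any $\varepsilon$-approximation $A$ of the new score matrix therefore satisfies (10), and $\|A\|\le2$. By (1) and (8), for large $m$,
$$\operatorname{rank}(A)\ge\Lambda/4\ge m^{1/(4\varepsilon^2)-\kappa}.\qquad∎$$

## 7. The sharp upper bound: proof of Theorem 1(b)

Choose $\zeta>0$ so that $\alpha=\varepsilon-2\zeta$ is positive and $1/(4\alpha^2)<1/(4\varepsilon^2)+\kappa$. Put
$$\lambda=\frac{\sqrt{2\ln m}}{2\alpha},\qquad F_Y(v)=\max_{y\in Y}\langle v,y\rangle.$$
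Let $\operatorname{clip}$ denote projection onto $[-2,2]$, and let $g$ be a standard Gaussian vector in $\mathbb R^d$. For a unit vector $x$ and a document $Y$, define
$$\phi_x(g)=e^{\lambda\langle x,g\rangle-\lambda^2/2}\,\mathbf 1\big[\langle x,g\rangle\le\lambda+\sqrt\lambda\big],\qquad \psi_Y(g)=\operatorname{clip}\big(F_Y(g/\lambda)-\alpha\big).$$
Shifting the Gaussian by $\lambda x$ gives
$$\mathbb E[\phi_x\psi_Y]=\mathbb E\Big[\mathbf 1\big[\langle x,g\rangle\le\sqrt\lambda\big]\operatorname{clip}\big(F_Y(x+g/\lambda)-\alpha\big)\Big].\tag{11}$$

Let $y^*\in Y$ attain $F_Y(x)$. The tail bound $\Pr[\mathcal N(0,1)>t]\le e^{-t^2/2}/t$ shows that, with probability $1-o(1)$,
$$\langle x,g\rangle\le\sqrt\lambda,\qquad \langle y^*,g\rangle\ge-\sqrt\lambda,\qquad \max_{y\in Y}\langle y,g\rangle\le\sqrt{2\ln m}.$$
Here $o(1)\to0$ as $m\to\infty$, uniformly in $x$, $Y$ and $d$. On this event,
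$$F_Y(x)-\lambda^{-1/2}\le F_Y(x+g/\lambda)\le F_Y(x)+2\alpha.$$
The integrand in (11) is bounded by 2. So for large $m$,
$$\big|\mathbb E[\phi_x\psi_Y]-F_Y(x)\big|\le\alpha+\zeta.$$

For a query $X$, let $\phi_X$ be the average of $\phi_x$ over $x\in X$. Then $\mathbb E[\phi_X\psi_Y]$ is within $\alpha+\zeta$ of $M(X,Y)$. Also $\mathbb E\phi_X\le1$ and
$$0\le\phi_X\le K:=e^{\lambda^2/2+\lambda^{3/2}}=m^{1/(4\alpha^2)+o(1)}.$$
Hence $|\phi_X\psi_Y|\le2K$ and $\mathbb E[(\phi_X\psi_Y)^2]\le4K$.

Draw independent Gaussians $g_1,\dots,g_R$, and embed
$$X\mapsto R^{-1/2}\big(\phi_X(g_i)\big)_{i\le R},\qquad Y\mapsto R^{-1/2}\big(\psi_Y(g_i)\big)_{i\le R}.$$
By Bernstein's inequality, a given inner product differs from its mean by more than $\zeta$ with probability at most $2\exp(-\Omega(R\zeta^2/K))$. There are at most $S^2$ query–document pairs. So for some $R=O(K\zeta^{-2}\log(2S))$, with positive probability every score is approximated within $\alpha+2\zeta=\varepsilon$. For large $m$,
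$$R\le m^{1/(4\varepsilon^2)+\kappa}\log(2S).\qquad∎$$

## References

1. L. Dhulipala, M. Hadian, R. Jayaram, J. Lee, V. Mirrokni. MUVERA: Multi-vector retrieval via fixed dimensional encodings. NeurIPS 2024; corrected bound in arXiv:2405.19504.
2. R. Jayaram. Multi-vector embeddings are provably more expressive than single vector embeddings. arXiv:2606.23475, 2026.
3. R. Jayaram, H. Lin, V. Mirrokni, D. P. Woodruff. Near-optimal dimension lower bounds for single-vector embeddings of maximum inner product similarity. arXiv:2607.20393, 2026.
4. M. Agarwal, V. Agrawal, S. Basu, A. Garg, K. Shiragur. Retrieval needs multivectors: An exponential separation. arXiv:2608.21494, 2026.
5. A. A. Sherstov. The pattern matrix method. *SIAM J. Comput.* 40, 2011.
6. N. Nisan, M. Szegedy. On the degree of Boolean functions as real polynomials. *Comput. Complexity* 4, 1994.
7. S. Aaronson, Y. Shi. Quantum lower bounds for the collision and the element distinctness problems. *J. ACM* 51, 2004.
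8. M. Bun, J. Thaler. A nearly optimal lower bound on the approximate degree of AC⁰. FOCS 2017.
9. A. A. Sherstov. The approximate degree of DNF and CNF formulas. STOC 2022.
10. N. Alon, J. Edmonds, M. Luby. Linear time erasure codes with nearly optimal recovery. FOCS 1995.
11. K. Choromanski et al. Rethinking attention with Performers. ICLR 2021.
12. N. Linial, S. Mendelson, G. Schechtman, A. Shraibman. Complexity measures of sign matrices. *Combinatorica* 27, 2007.
13. P. Borwein, T. Erdélyi. *Polynomials and Polynomial Inequalities*. Springer, 1995.
14. W. B. Johnson, J. Lindenstrauss. Extensions of Lipschitz mappings into a Hilbert space. *Contemp. Math.* 26, 1984.
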